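\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
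\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{On the possible shapes of wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a closed set exposed if each of its boundary points is a limit of points that can be joined to infinity in its complement.
We prove that the interior components of any exposed proper subset of the plane are wandering domains of an entire function with univalent iterates.
They can be made escaping or oscillating, and the unbounded ones can be kept unbounded under iteration.
This covers all proper Arakelian sets and removes both geometric hypotheses from a theorem of U\v{c}akar.
For domains from which infinity is accessible the condition is also necessary, so their possible shapes are completely determined.
Finally, we construct simply connected wandering domains, bounded as well as unbounded, that violate the condition.
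The bounded example answers a question of Mart\'i-Pete, Rempe, and Waterman.
\end{abstract}

\maketitle

\section{Introduction}

The iterates $f^n$ of an entire function $f$ divide the plane into the \emph{Fatou set}, where they locally form a normal family, and the \emph{Julia set} $J(f)$.
A component $\Omega$ of the Fatou set is a \emph{wandering domain} if the sets $f^n(\Omega)$, $n\ge0$, are pairwise disjoint.
By~\cite{Herring}, it is equivalent to ask that they lie in distinct Fatou components.
We refer to~\cite{Bergweiler} for background.

Polynomials have no wandering domains~\cite{Sullivan}, but transcendental functions may.
Baker's first example~\cite{Baker76} is \emph{escaping}, which means that its orbits tend to infinity.
Eremenko and Lyubich~\cite{EL} found \emph{oscillating} examples, whose orbits accumulate both at infinity and at finite points.
It was recently proved that there is no third kind, see~\cite{DPU,PRW,Ye}.

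This paper asks which sets can be wandering domains.
Boc~Thaler~\cite{BocThaler} realized every bounded domain that is the interior of its closure and whose closure does not separate the plane.
Mart\'i-Pete, Rempe, and Waterman~\cite{MRW} extended this to the interior components of any compact set with connected complement, and the dynamics on such sets can also be prescribed~\cite{EMR}.
In particular, a bounded domain $\Omega$ is a wandering domain as soon as $\partial\Omega=\partial\Fill(\overline\Omega)$, where $\Fill(K)$ is the union of a compact set $K$ with its bounded complementary components.
Whether every bounded simply connected Fatou component has this property is asked in~\cite[Question 1.16]{MRW}, see also~\cite{MRW2}.

The unbounded case was taken up by U\v{c}akar~\cite{Ucakar}.
His Theorems 1 and 2 realize the interior components of a closed set $F$ as escaping or oscillating wandering domains, on which the iterates are univalent and preserve unboundedness.
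They have two hypotheses.
The set $F$ must lie in a strip, and it must be \emph{uniformly accessible}: for some $\rho>0$, every component of $\C\setminus F$ contains the $\rho$-neighbourhood of a simple curve tending to infinity.
He also realized certain lifts under the exponential map, including a half-plane, with non-univalent iterates, and obtained general shapes approximately.
He asked whether every closed set without bounded complementary components can be realized, at least when it lies in a strip, and whether a half-plane can be realized with univalent iterates.

Before giving our results, we explain the difficulty.
The constructions above move $F$ by maps that are almost affine, while points ever closer to $\partial F$ are split off and sent to an attracting basin.
When $F$ is unbounded, this needs room.
The complement must accommodate affine copies of $F$, and the channels through which points are split off must be wider than all later approximation errors.
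In general neither is true.

We create the room by looking for $f$ in the form $G\circ H$.
The entire function $H$ is chosen once and for all.
It maps $F$ injectively into a strip and opens every channel to a positive width.
To obtain it, we approximate the \emph{derivative} of a conformal map on a set that is convex in a suitable coordinate.
Afterwards only $G$ is varied, and the usual scheme is applied to $H\circ G$.
The only hypothesis that remains is topological.

\begin{definition}
A \emph{curve to infinity} is a continuous map $\gamma\colon[0,\infty)\to\C$ with $\gamma(t)\to\infty$ as $t\to\infty$.
For a closed set $F$, let $\Ext(F)$ be the union of those components of $\C\setminus F$ that contain a curve to infinity.
We say that $F$ is \emph{exposed} if $\partial F\subseteq\overline{\Ext(F)}$.
A domain $\Omega$ is \emph{exposed} if $\partial\Omega\subseteq\overline{\Ext(\overline\Omega)}$.
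\end{definition}

The closure of an exposed domain $\Omega$ is an exposed closed set with interior $\Omega$.
A bounded domain is exposed exactly when $\partial\Omega=\partial\Fill(\overline\Omega)$.

\begin{theorem}\label{realize}
Let $F\subsetneq\C$ be a non-empty exposed closed set. Then there is a transcendental entire function $f$ such that:
\begin{enumerate}[\indent(a)]
\item $\partial F\subseteq J(f)$, the sets $f^n(F)$, $n\ge0$, are pairwise disjoint, and every $f^n$ is injective on $F$;
\item every component of $\mathring F$ is a wandering domain of $f$.
\end{enumerate}
These wandering domains can be chosen to be all escaping or all oscillating.
Independently of this choice, one can arrange either that every $f^n$ maps unbounded subsets of $F$ to unbounded sets, or that $f(F)$ is bounded.
\end{theorem}

Uniformly accessible sets are clearly exposed, so this contains~\cite[Theorems 1 and 2]{Ucakar}.
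Arakelian sets are exposed as well, and we obtain a positive answer to U\v{c}akar's second question.

\begin{corollary}
The conclusions of Theorem~\ref{realize} hold for every non-empty Arakelian set $F\neq\C$.
In particular, a half-plane is a wandering domain of an entire function whose iterates are univalent on it.
\end{corollary}

If $F$ contains a curve to infinity, then (a) can hold only when $F$ is exposed, see Proposition~\ref{necessary}.
For a single domain we have the following characterization.

\begin{theorem}\label{characterize}
For a domain $\Omega\subsetneq\C$, consider the following statements.
\begin{enumerate}[\indent(i)]
\item $\Omega$ is exposed.
\item $\Omega$ is an oscillating wandering domain of an entire function $f$ with $f(\Omega)$ bounded.
\item $\Omega$ is a wandering domain of some entire function.
\end{enumerate}
Then \textup{(i)} and \textup{(ii)} are equivalent. If $\Omega$ contains a curve to infinity, all three are equivalent.
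\end{theorem}

In particular, a bounded domain is an oscillating wandering domain of some entire function if and only if $\partial\Omega=\partial\Fill(\overline\Omega)$.
The theorem also gives a negative answer to U\v{c}akar's first question, already in a strip.

\begin{corollary}
There is a closed set $F\subseteq[1/4,3/4]\times\R$, with no bounded complementary components, whose interior is a domain but not a wandering domain of any entire function.
\end{corollary}

It is natural to conjecture that (i) and (iii) are equivalent for all simply connected domains.
This is false, in the bounded case as well as in the unbounded one.

\begin{theorem}\label{counter}
There is a transcendental entire function with a simply connected escaping wandering domain $\Omega$ that is not exposed.
The domain $\Omega$ can be chosen to be bounded, and it can be chosen to be unbounded.
\end{theorem}

The bounded example has $\partial\Omega\neq\partial\Fill(\overline\Omega)$, so the answer to~\cite[Question 1.16]{MRW} is negative.
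It spirals outwards, like the domain $U_3$ pictured in~\cite{MRW2}, although we do not prescribe its exact shape.
We have no description of all the wandering domains that are not exposed. The following case is also left open.

\begin{question}
Is every unbounded oscillating wandering domain exposed?
\end{question}

\subsection*{Structure of the paper}
Section~\ref{sec2} collects three lemmas.
The function $H$ is constructed in Section~\ref{sec3} and the function $G$ in Section~\ref{sec4}, where Theorem~\ref{realize} is proved.
Theorem~\ref{characterize} is proved in Section~\ref{sec5} and Theorem~\ref{counter} in Section~\ref{sec6}.

\subsection*{Notation}
We write $\D$ for the open unit disc, $\HH$ for the open upper half-plane, and $D(z,r)$ for the \emph{closed} disc with centre $z$ and radius $r$.
For $A\subseteq\C$, the interior is $\mathring A$, the open $r$-neighbourhood is $A[r]$, and $\norm{f}_A=\sup_A|f|$.
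Curves are identified with their images.
As in~\cite{Ucakar}, an open set is called simply connected if all its components are. This is the case when all components of its complement are unbounded.

\section{Arakelian approximation and other preliminaries}\label{sec2}

A closed set $E$ is \emph{Arakelian} if $\C\setminus E$ has no bounded components and if, for every closed disc $D$, the union of the bounded components of $\C\setminus(E\cup D)$ is bounded.
By Arakelian's theorem~\cite{Arakelian}, every function holomorphic near $E$ is a uniform limit on $E$ of entire functions.

Such a set is exposed.
Indeed, let $C_0$ be a component of $\C\setminus E$.
The definition lets us choose inductively an unbounded component $C_n$ of $C_{n-1}\setminus D(0,n)$, and joining points of consecutive sets $C_n$ gives a curve to infinity in $C_0$.

We use Arakelian's theorem in the following weighted form. Applying the theorem twice in this way is a classical device, see~\cite[Chapter IV]{Gaier}.

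\begin{lemma}\label{weighted}
Let $V$ be a simply connected open set and $A\subseteq V$ a closed subset of $\C$.
Let $u$ and $\omega$ be holomorphic on $V$, with $\omega$ zero-free.
Then there are entire functions $G$ and $W$, with $W$ zero-free, such that $|G-u|\le|\omega|$ and $|W|\le|\omega|$ on $A$.
\end{lemma}

\begin{proof}
There is an Arakelian set $E$ with $A\subseteq E\subseteq V$.
It is obtained by covering $A$ with a locally finite family of closed discs in $V$ and adding the bounded complementary components, see~\cite[Proposition 6]{Ucakar}.
Choose an entire function $w$ with $|w-\log\omega|<1$ on $E$ and put $W=e^{w-1}$.
Then choose an entire function $g$ with $|g-u/W|<1$ on $E$ and put $G=gW$.
\end{proof}

We call a function \emph{tame} on an open set if it is holomorphic there and agrees there with a bi-Lipschitz homeomorphism of $\C$.
Compositions of tame functions are tame. The next lemma takes the place of~\cite[Lemma 2.3]{MRW}.

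\begin{lemma}\label{tame}
Let $A\subseteq\C$.
\begin{enumerate}[\indent(a)]
\item Let $\Lambda$ be a bi-Lipschitz homeomorphism of $\C$ whose inverse is $c$-Lipschitz, and let $e\colon A\to\C$ be $1/(4c)$-Lipschitz. Then $\Lambda+e$ extends from $A$ to a bi-Lipschitz homeomorphism of $\C$.
\item If $u$ is tame on $A[\delta]$, then there is $\eta>0$ such that every holomorphic $v$ with $\norm{v-u}_{A[\delta]}\le\eta$ is tame on $A[\delta/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extending $\rea e$ and $\ima e$ separately, we extend $e$ to a $1/(2c)$-Lipschitz function on $\C$.
Then $(\Lambda+e)\circ\Lambda^{-1}$ is the identity plus a $1/2$-Lipschitz map, and so it is a bi-Lipschitz homeomorphism.

(b) The function $v-u$ is $(8\eta/\delta)$-Lipschitz on $A[\delta/2]$.
For two points at distance at least $\delta/4$ this is trivial.
For closer points it follows from Cauchy's estimate on the segment between them. Now apply (a).
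\end{proof}

The last lemma is the standard lifting argument behind Iversen's theorem.

\begin{lemma}\label{lift}
Let $g$ be a non-constant entire function and $\gamma$ a curve to infinity starting at $g(z)$.
Then there is a curve to infinity that starts at $z$ and is mapped by $g$ into $\gamma$.
Consequently, if $K$ is compact and $g(z)\notin\Fill(g(K))$, then $z\in\Ext(K)$.
\end{lemma}

\begin{proof}
Since $g$ is locally a power map, paths can be lifted locally.
Let $\tilde\gamma\colon[0,\tau)\to\C$ be a maximal lift of $\gamma$ starting at $z$.
If $\tau=\infty$, then $\tilde\gamma$ tends to infinity because its image does.
If $\tau<\infty$, the cluster set of $\tilde\gamma$ at $\tau$ is connected, and its finite points lie in the discrete set $g^{-1}(\gamma(\tau))$.
It is therefore a single point, which is $\infty$ by maximality.
For the last claim, take $\gamma$ disjoint from $g(K)$.
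\end{proof}

\section{Straightening an exposed set}\label{sec3}

Given a closed set $K$, we say that a point is \emph{free} for $K$ if it is the starting point of a curve to infinity at positive distance from $K$.
Put $\Pi=\set{\ima\zeta>2}$.

\begin{proposition}\label{straighten}
Let $F\subsetneq\C$ be a non-empty exposed closed set.
Then there are an entire function $H$ and a holomorphic function $\beta\colon\Pi\to\C$ with $H\circ\beta=\id$ such that, for $K=\overline{H(F)}$:
\begin{enumerate}[\indent(a)]
\item $H$ is injective on $F$ and $K\subseteq\set{|\ima\zeta|\le1}$;
\item every point of $H(\partial F)$ is a limit of points that are free for $K$;
\item according to our choice, either $H(z)\to\infty$ as $z\to\infty$ in $F$, or $K$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\subsection*{A convex model}
Let $C_1,C_2,\dots$ be the components of $\Ext(F)$. There is at least one, since $\partial F\ne\emptyset$.
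Choose a simple, locally polygonal curve to infinity $\gamma_j\subseteq C_j\setminus D(0,j)$.
These curves are pairwise disjoint and locally finite, so $\Gamma=\bigcup_j\gamma_j$ is closed, $U=\C\setminus\Gamma$ is a simply connected domain, and each $C_j\setminus\gamma_j$ is connected.

Let $\chi\colon\D\to U$ be a conformal isomorphism and $\varphi=\chi^{-1}$.
Since $\Gamma\cup\set\infty$ is locally connected, Carath\'eodory's theorem extends $\chi$ to a continuous map of $\overline\D$ to the sphere, with $\chi(\partial\D)=\Gamma\cup\set\infty$.
By Beurling's theorem~\cite[Theorem 9.19]{Pommerenke}, the compact set $\Theta\subseteq\partial\D$ on which $\chi=\infty$ has logarithmic capacity zero.

Let $F'\subseteq U$ be a closed neighbourhood of $F$, and let $Y$ be the convex hull of $\overline{\varphi(F')}$.
The set $\overline{\varphi(F')}$ meets $\partial\D$ only in $\Theta$.
As all points of $\partial\D$ are extreme points of $\overline\D$, the same is true of the compact set $Y$.
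Hence
\[X=\chi(Y\cap\D)=\chi(Y)\setminus\set\infty\]
is closed in $\C$, and $F'\subseteq X\subseteq U$.

\subsection*{Opening the channels}
Pick $w_*\in\partial\D\setminus\Theta$ and a M\"obius map $M\colon\D\to\HH$ with pole $w_*$.
After multiplying $M$ by a positive constant, we have $|M(w)-M(w')|\ge|w-w'|$ on $\overline\D\setminus\set{w_*}$.
The set $M(Y)$ is bounded, and $M(\Theta)\subseteq\R$ is compact and has capacity zero.
By Evans's theorem~\cite[Theorem 5.5.6]{Ransford}, there is a probability measure $\mu$ on $M(\Theta)$ whose potential $-\int\log|x-t|\,d\mu(t)$ equals $+\infty$ on $M(\Theta)$.
We use this measure for the first alternative in (c), and take $\mu=0$ for the second.
Define
\[P_0(x)=ix-\int\log(x-t)\,d\mu(t),\qquad x\in\overline\HH\setminus M(\Theta),\]
with arguments taken in $[0,\pi]$. This is a modification of a comb function, compare~\cite{EY}.

On $\HH$ we have $\ima P_0'\ge1$.
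Integration along segments, as in the Noshiro--Warschawski criterion, and continuity give
\[\ima\frac{P_0(x)-P_0(x')}{x-x'}\ge1\qquad\text{for distinct }x,x'\in\overline\HH\setminus M(\Theta).\]
If $x'$ is real and $s\ge0$, then $-s/(x-x')$ has non-negative imaginary part, so the inequality persists when $s$ is subtracted from the numerator.
Thus $P=P_0\circ M$ satisfies, for $w,w'\in\overline\D\setminus(\Theta\cup\set{w_*})$,
\begin{align}
|P(w)-P(w')|&\ge|w-w'|,\label{expand}\\
|P(w)-P(w')-s|&\ge|w-w'|\qquad\text{if }|w'|=1\text{ and }s\ge0.\label{ray}
\end{align}
Moreover, $\ima P$ is bounded on $Y\cap\D$.
If $\mu=0$, then $P$ itself is bounded there.
Otherwise $\rea P(w)\to+\infty$ as $w\to\Theta$, by lower semicontinuity of the potential.

\subsection*{The function $H$}
Thicken $\gamma_1$ to a domain $T\supseteq\gamma_1$ such that $\partial T\cup\set\infty$ is a Jordan curve and $\overline T$ is disjoint from $X$ and from the other curves $\gamma_j$.
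Let $\psi\colon T\to\HH$ be a conformal isomorphism with $\psi(\infty)=\infty$.
Then $T_1=\psi^{-1}(\set{\ima x\ge1})$ is closed in $\C$.
The open set $T\cup(U\setminus\overline T)$ is simply connected and contains $T_1\cup X$.
By Lemma~\ref{weighted} and integration, there is an entire function $H$ with
\[|H'-(P\circ\varphi)'|\le\frac{|\varphi'|}{4}\ \text{ on }X,\qquad |H'-\psi'|\le\frac{|\psi'|}{4|\psi|^2}\ \text{ on }T_1.\]

By the first estimate, $e=H\circ\chi-P$ satisfies $|e'|\le1/4$ on the bounded convex set $Y\cap\D$.
So $e$ is bounded and $1/4$-Lipschitz there, and by~\eqref{expand} the map $e\circ P^{-1}$ is $1/4$-Lipschitz on $P(Y\cap\D)$.
Lemma~\ref{tame}(a), applied to the identity and this map, gives a bi-Lipschitz homeomorphism $\Lambda$ of $\C$ with
\[H=\Lambda\circ P\circ\varphi\qquad\text{on }X.\]
Hence $H$ is injective on $X$. Since $e$ is bounded, $\ima H$ is bounded on $X$ and (c) holds.

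By the second estimate, $q(x)=H(\psi^{-1}(x))-x$ satisfies $|q'(x)|\le1/(4|x|^2)$ for $\ima x\ge1$.
On this half-plane, $q$ is therefore $1/4$-Lipschitz and bounded, say by $c$.
If $\ima\zeta>c+1$, then $x\mapsto\zeta-q(x)$ is a contraction of the half-plane into itself.
Its fixed point $x(\zeta)$ is the inverse of the univalent map $\id+q$, so $\beta(\zeta)=\psi^{-1}(x(\zeta))$ is holomorphic and $H\circ\beta=\id$.
Replacing $H$ by $H/R$ and $\beta(\zeta)$ by $\beta(R\zeta)$ for a large $R$, we obtain (a) and a function $\beta$ defined on $\Pi$.
We absorb the factor $1/R$ into $\Lambda$.

\subsection*{Free points}
Since $F$ is exposed and $X$ is a neighbourhood of $F$, every point of $\partial F$ is a limit of points $z\in X\cap\Ext(F)$.
It remains to show that $H(z)$ is free for $K$ for each such $z$.

Say $z\in C_j$, and let $O$ be the set of $w\in\overline\D$ with $\chi(w)\in C_j$.
This set is relatively open, meets $\partial\D$, and is disjoint from $\Theta\cup\overline{\varphi(F)}$.
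Also, $O\cap\D=\varphi(C_j\setminus\gamma_j)$ is connected.
So there is a compact path $\eta\subseteq O\setminus\set{w_*}$ from $\varphi(z)$ to a point $w'\in\partial\D$, and $\dist(\eta,\varphi(F))>0$.
By~\eqref{expand} and~\eqref{ray}, the path $P(\eta)$ followed by the ray $P(w')+[0,\infty)$ has positive distance from $P(\varphi(F))$.
Its image under $\Lambda$ is a curve to infinity that starts at $H(z)$ and has positive distance from $H(F)$.
\end{proof}

\section{Prescribing the shape of wandering domains}\label{sec4}

Throughout this section, $H$ is an entire function and $\beta\colon\Pi\to\C$ is holomorphic with $H\circ\beta=\id$. In particular, $\beta$ is univalent.
For entire functions $G,G_0,G_1,\dots$, we write $g=H\circ G$ and $g_n=H\circ G_n$.

\begin{proposition}\label{dynamics}
Let $K\subseteq\set{|\ima\zeta|\le1}$ be closed, and let $Z\subseteq K$ be a non-empty set of limits of points that are free for $K$.
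Then there is an entire function $G$ such that:
\begin{enumerate}[\indent(a)]
\item the sets $g^k(K)$, $k\ge0$, are pairwise disjoint;
\item every $g^k$ is injective on $K$ and maps unbounded subsets of $K$ to unbounded sets;
\item $g$ has an attracting fixed point, and $Z$ lies in the closure of its basin;
\item according to our choice, either $g^k\to\infty$ uniformly on $K$, or one subsequence of $(g^k)$ tends to $\infty$ uniformly on $K$ while another converges on $K$ to a finite constant.
\end{enumerate}
\end{proposition}

We call the two alternatives in (d) the escaping and the oscillating case.
The proof follows the scheme of~\cite{BocThaler,MRW,Ucakar}, and the way in which oscillation is produced goes back to~\cite{EL}.
The difference is that we can vary only the factor $G$, so errors have to be measured with a weight.
A \emph{cell} of \emph{height} $y$ and \emph{centre} $G_0$ is a set of the form
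\[\cN(G_0,W,y)=\set{G\text{ entire}\mid |G-G_0|\le|W|\text{ on }\set{\ima\zeta\le y}},\]
where $W$ is a zero-free entire function. One step of the construction is contained in the following lemma.

\begin{lemma}\label{step}
Let $\cN=\cN(G_0,W,y)$ be a cell, $S\subseteq\set{y+1<\ima\zeta<y'}$ an open horizontal strip, and $\delta>0$.
Suppose that finitely many closed sets $A_j$, integers $k_j\ge0$, and pairwise disjoint simply connected open sets $V_j\subseteq S$ satisfy:
\begin{enumerate}
\item $g^{k_j}(A_j[\delta])\subseteq S$ for all $G\in\cN$;
\item $u_j=g_0^{k_j}$ is tame on $A_j[\delta]$, and $\dist(u_j(A_j),\C\setminus V_j)>0$.
\end{enumerate}
Then there is $\delta'\in(0,\delta)$ with $u_j(A_j[\delta'])\subseteq V_j$ and with the following property.
For every $\varepsilon>0$ and all non-constant affine maps $\ell_j$ with $\ell_j(V_j)\subseteq\set{\ima\zeta\ge3}$, there is a cell $\cN'\subseteq\cN$ of height $y'$ such that, for all $G\in\cN'$ and all $j$, the function $g^{k_j+1}$ is tame on $A_j[\delta']$ and
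\[\bigl\lVert g^{k_j+1}-\ell_j\circ u_j\bigr\rVert_{A_j[\delta']}<\varepsilon.\]
\end{lemma}

\begin{proof}
Since the maps $u_j$ are Lipschitz, there are $\delta'<\delta/2$ and $d>0$ such that the closed $d$-neighbourhood $A_j'$ of $u_j(A_j[2\delta'])$ lies in $V_j$.
Let $\varepsilon$ and $\ell_j$ be given, and let $0<t<1/2$.

Apply Lemma~\ref{weighted} to the closed set $\set{\ima\zeta\le y}\cup\bigcup_jA_j'$, with
\[(u,\omega)=\begin{cases}(G_0,\ tW/2)&\text{on }\set{\ima\zeta<y+1},\\ (\beta\circ\ell_j,\ t(\beta'\circ\ell_j)/10)&\text{on }V_j.\end{cases}\]
Let $G_1$ and $W_1$ be the resulting functions, and put $\cN'=\cN(G_1,W_1,y')$.
Every $G\in\cN'$ satisfies
\[|G-G_0|\le t|W|\ \text{ on }\set{\ima\zeta\le y},\qquad|G-\beta\circ\ell_j|\le t|\beta'\circ\ell_j|/5\ \text{ on }A_j'.\]

By the first inequality, $\cN'\subseteq\cN$. More than that, $G_0+\lambda(G-G_0)/t\in\cN$ for all $\lambda\in\D$.
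For fixed $\zeta\in A_j[\delta]$, the $k_j$-th iterate at $\zeta$ of the corresponding map is a holomorphic function of $\lambda$ with values in $S$.
Comparing $\lambda=t$ with $\lambda=0$, the Schwarz lemma gives
\[\bigl\lVert g^{k_j}-u_j\bigr\rVert_{A_j[\delta]}\le Ct,\]
where $C$ depends only on the width of $S$.

By Koebe's $1/4$-theorem, if $\ima\xi\ge3$, the image under $\beta$ of the open disc of radius $t$ about $\xi$ contains the open disc of radius $t|\beta'(\xi)|/4$ about $\beta(\xi)$.
So the second inequality implies $|g-\ell_j|<t$ on $A_j'$.
If $Ct<d$, then $g^{k_j}(A_j[2\delta'])\subseteq A_j'$, and hence
\[\bigl\lVert g^{k_j+1}-\ell_j\circ u_j\bigr\rVert_{A_j[2\delta']}\le t+C|\ell_j'|t.\]
For small $t$, the conclusion follows from Lemma~\ref{tame}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dynamics}]
Let $(z_n)_{n\ge1}$ be a sequence in $Z$ that takes each value in some countable dense subset of $Z$ infinitely often. Put
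\[D=D(5i,1),\qquad L=\set{\ima\zeta=10},\qquad S_n=\set{|\ima\zeta-10n|<2},\]
and let $s_1=1$ and $s_{n+1}=s_n+n$.
We construct cells $\cN_1\supseteq\cN_2\supseteq\dots$, with $\cN_n=\cN(G_n,W_n,10n-3)$, together with numbers $\delta_n\in(0,1)$ with $\delta_{n+1}<\delta_n/2$, and points $p_n$ with $|p_n-z_n|<\delta_n$.
Writing
\[B_n=\set{10+\delta_n/2<\ima\zeta<10+\delta_n}\subseteq L[\delta_n],\]
we require the following for every $G\in\cN_n$.
\begin{enumerate}
\item $g(D)\subseteq\mathring D$, and if $n\ge2$, then some iterate of $g$ maps $p_{n-1}$ into $D$.
\item In the escaping case, $g^n$ is tame on $K[\delta_n]$ and maps this set into $S_n$.
\item In the oscillating case, $g^{n-1}$ is tame on $L[\delta_n]$ and maps this set into $S_n$. Moreover, $g^{s_n}$ is tame on $K[\delta_n]$ and maps this set into $B_n$, and $|\rea g^{s_n}|<1/n$ on $K\cap D(0,n)$.
\end{enumerate}
Multiplying $W_n$ by a small constant preserves these conditions, so at each stage we also arrange that $|W_n|\le1/n$ on $D(0,n)$.

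\subsection*{The base case}
We apply Lemma~\ref{step} to the cell $\cN(0,1,-4)$ with $S=\set{-3<\ima\zeta<7}$, $y'=7$, $\delta=1$, $k_1=k_2=0$, and
\[A_1=K,\quad V_1=\set{|\ima\zeta|<2},\qquad A_2=D,\quad V_2=D[1].\]
Put $\delta_1=\delta'$ and $\ell_2(\zeta)=5i+(\zeta-5i)/4$.
In the escaping case let $\ell_1(\zeta)=10i+\zeta/2$.
In the oscillating case let $\ell_1(\zeta)=(10+3\delta_1/4)i+a\zeta$ with $a>0$ small.
For small $\varepsilon$, the resulting cell $\cN_1$ satisfies (1) to (3).

\subsection*{The inductive step}
Suppose that $\cN_n$ and $\delta_n$ have been constructed.
In the escaping case put $k=n$ and $O=S_n$.
In the oscillating case, let $\Lambda_0$ be a bi-Lipschitz homeomorphism of $\C$ that agrees with $g_n^{n-1}$ on $L[\delta_n]$, and put $k=s_n+n-1$ and $O=\Lambda_0(B_n)\subseteq S_n$.

In both cases $g^k(K[\delta_n])\subseteq S_n$ for all $G\in\cN_n$, and $u=g_n^k$ is tame on $K[\delta_n]$ and maps this set into $O$.
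Let $\Lambda$ be a bi-Lipschitz homeomorphism of $\C$ that agrees with $u$ on $K[\delta_n]$.
The set $\Lambda(K[\delta_n])$ contains a uniform neighbourhood of $u(K)$, so $\dist(u(K),\C\setminus O)>0$.

Choose a free point $p_n$ with $|p_n-z_n|<\delta_n/2$, and a curve to infinity $\gamma$ from $p_n$ at positive distance from $K$.
Then $\Lambda(\gamma)$ is a curve to infinity from $u(p_n)$ at positive distance from $u(K)$.
Let $V_2$ be an open disc about $u(p_n)$ whose closure lies in $O\setminus u(K)$, and put
\[V_1=O\setminus\bigl(\Lambda(\gamma)\cup\overline{V_2}\bigr).\]
All components of $\C\setminus V_1$ are unbounded, so $V_1$ is simply connected. Also, $\dist(u(K),\C\setminus V_1)>0$.
We take $A_1=K$, $A_2=\set{p_n}$, and $k_1=k_2=k$.
In the oscillating case we add $A_3=L$, $k_3=n-1$, and $V_3=\Lambda_0(L[\delta_n/2])$, which is disjoint from $O$.

Now apply Lemma~\ref{step} to $\cN_n$, with $S=S_n$, $y'=10n+7$, and $\delta=\delta_n/2$.
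Put $\delta_{n+1}=\delta'$. This determines $B_{n+1}$, and only now do we choose the affine maps.
Let $\ell_2$ map $V_2$ into $D(5i,1/2)$, and let $\ell(\zeta)=10(n+1)i+(\zeta-10ni)/2$.
In the escaping case take $\ell_1=\ell$.
In the oscillating case take $\ell_3=\ell$ and
\[\ell_1(\zeta)=(10+3\delta_{n+1}/4)i+a(\zeta-10ni),\]
where $a>0$ is so small that $\overline{\ell_1(S_n)}\subseteq B_{n+1}$ and $|\rea(\ell_1\circ u)|<1/(n+1)$ on the compact set $K\cap D(0,n+1)$.
Note that $k+1=s_{n+1}$ in this case.
For small $\varepsilon$, the resulting cell $\cN_{n+1}$ satisfies (1) to (3).

\subsection*{Verification}
For $m\ge n$ we have $G_m\in\cN_n$, and so $\norm{G_m-G_n}_{D(0,n)}\le1/n$.
Hence the centres converge locally uniformly to an entire function $G$, which belongs to every $\cN_n$.

By (1), $g$ has an attracting fixed point whose basin contains $D$ and all the points $p_n$. This gives (c).
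Infinitely many iterates of $g$ are tame near $K$, and (b) follows for all of them and hence for all earlier ones.
In the escaping case $g^n(K)\subseteq S_n$. In the oscillating case $g^{s_n}\to10i$ on $K$, and
\[g^{s_n+j}(K)\subseteq g^j(L[\delta_{j+1}])\subseteq S_{j+1}\qquad\text{for }0\le j\le n-1.\]
This proves (d).
It also shows that each $g^k(K)$ with $k\ge1$ lies in a single strip $S_{\nu(k)}$, and that $\nu$ is unbounded.
If two of the sets in (a) intersected, then $\nu$ would be eventually periodic. So (a) holds.
\end{proof}

It remains to reverse the order of composition. The relation between the dynamics of $G\circ H$ and $H\circ G$ is well known, see~\cite{BW}, and we check what we need directly.

\begin{proof}[Proof of Theorem~\ref{realize}]
Take $H$, $\beta$, and $K$ from Proposition~\ref{straighten}.
Apply Proposition~\ref{dynamics} with $Z=H(\partial F)$, and put $f=G\circ H$. Then
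\[H\circ f^k=g^k\circ H\qquad\text{and}\qquad f^{k+1}=G\circ g^k\circ H.\]
By the first identity, the sets $f^k(F)$ are pairwise disjoint and each $f^k$ is injective on $F$.
If $H(z)\to\infty$ as $z\to\infty$ in $F$, it also shows that $f^k$ maps unbounded subsets of $F$ to unbounded sets.
If instead $K$ is bounded, then so is $f(F)\subseteq G(K)$.
The two identities show that all points of $F$ escape in the escaping case, and that their orbits accumulate both at $\infty$ and at a finite point in the oscillating case.

Let $\zeta_0$ be the attracting fixed point of $g$ and $\mathcal A$ its basin.
On the open set $H^{-1}(\mathcal A)$ we have $f^k\to G(\zeta_0)$.
Since $H$ is an open map, $\partial F$ lies in the closure of $H^{-1}(\mathcal A)$.
Points of $\partial F$ have unbounded orbits, so the iterates are not normal near them. Thus $\partial F\subseteq J(f)$.
A polynomial with an attracting fixed point has no point of non-normality with an unbounded orbit, so $f$ is transcendental.

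Finally, on a component $\Omega$ of $\mathring F$ the iterates $f^k$, $k\ge1$, omit $F$, and hence form a normal family.
As $\partial\Omega\subseteq\partial F\subseteq J(f)$, the domain $\Omega$ is a Fatou component. It is wandering because its images are pairwise disjoint.
\end{proof}

\section{Necessity of the condition}\label{sec5}

\begin{proposition}\label{necessary}
Let $f$ be a transcendental entire function and $F$ a closed set.
Suppose that some curve to infinity $\gamma$ is disjoint from $f^n(F)$ for all $n\ge1$.
Then $J(f)\subseteq\overline{\Ext(F)}$.
\end{proposition}

\begin{proof}
Let $N$ be an open set that meets $J(f)$.
By Montel's theorem, $f^n(z)\in\gamma$ for some $z\in N$ and $n\ge1$.
By Lemma~\ref{lift}, there is a curve to infinity from $z$ that $f^n$ maps into $\gamma$.
It cannot meet $F$, so $z\in\Ext(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{characterize}]
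Applying Theorem~\ref{realize} to $\overline\Omega$ shows that (i) implies (ii), and (ii) trivially implies (iii).

Now let $\Omega$ be a wandering domain of $f$, so that $\partial\Omega\subseteq J(f)$.
Put $F_n=f^n(\overline\Omega)$.
Since the open sets $f^m(\Omega)$ are pairwise disjoint, $F_n\cap f^m(\Omega)=\emptyset$ for $m\neq n$.
If $\Omega$ contains a curve to infinity, then Proposition~\ref{necessary} applies to $F=\overline\Omega$, and $\Omega$ is exposed.

It remains to prove that (ii) implies (i).
Suppose that $f(\Omega)$ is bounded and that $\Omega$ is not exposed. We show that $\Omega$ is escaping.
Let $N$ be an open disc about a point of $\partial\Omega$ that is disjoint from $\Ext(\overline\Omega)$.
For $n\ge1$ the set $\overline{F_n}$ is compact, and it is still disjoint from $f^m(\Omega)$ for $m\ne n$.
Put $K_n=\Fill(\overline{F_n})$.
By Lemma~\ref{lift}, no curve to infinity starting in $f^n(N)$ avoids $F_n$, so $f^n(N)\subseteq K_n$.

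We use the blowing-up property of the Julia set, see~\cite{Baker84}: any compact set that avoids one possible exceptional point lies in $f^n(N)$ for all large $n$.
Applied to circles, it shows that every disc $D(0,R)$ lies in $K_n$ for all large $n$.
Fix $R$ and one such $n$.
If $m>n$ and $f^m(\Omega)$ meets $D(0,R)$, then $f^m(\Omega)\subseteq K_n$, because $f^m(\Omega)$ is connected and disjoint from $\overline{F_n}$.
Hence $K_m\subseteq K_n$, which is impossible for large $m$.
So $f^m\to\infty$ uniformly on $\Omega$.
\end{proof}

The following example proves the corollary to Theorem~\ref{characterize}.

\begin{example}
Consider the comb
\[C=\bigl(\tfrac13,\tfrac23\bigr)\times(0,1)\ \cup\ \bigcup_{k\ge2}\bigl(\tfrac13+4^{-k},\tfrac13+2\cdot4^{-k}\bigr)\times(0,k),\]
and let $F=([1/4,3/4]\times\R)\setminus C$.
The components of $\C\setminus F$ are $C$ and two half-planes, and all three are unbounded.
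The interior $\Omega$ of $F$ is connected, has closure $F$, and contains the line $\rea z=7/10$.
A curve to infinity in $C$ would eventually stay in a single tooth, so there is none.
Thus $\Ext(\overline\Omega)$ consists of the two half-planes, and its closure does not contain the point $1/2\in\partial\Omega$.
By Theorem~\ref{characterize}, $\Omega$ is not a wandering domain of any entire function.
\end{example}

\section{Wandering domains that are not exposed}\label{sec6}

To prove Theorem~\ref{counter}, we build $\Omega$ from the inside, by attaching to one point a sequence of paths that come closer and closer to enclosing a fixed disc $N$.
Runge's theorem cannot be applied on a closed loop around $N$.
We therefore first add a high power of a polynomial, which makes an iterate into a proper map onto a large disc.
A large minimum modulus plays a similar role in Baker's example~\cite{Baker76}.
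We then pull back a long spiral near the boundary of that disc.
The spiral does not separate the plane, so the next step of the orbit can be prescribed on it.

\begin{proof}[Proof of Theorem~\ref{counter}]
We treat the bounded and the unbounded case together.
Put $N=D(0,4)$ and $w_0=3$.
We construct polynomials $f_n$, numbers $\varepsilon_n\in(0,1/n]$, radii $r_n$ with $r_{n+1}\ge r_n+2$, and points $w_n$ with $|w_n|\ge\max\set{r_n+3,\,n|w_{n-1}|}$.
Write
\[D_n=D(0,r_n),\qquad Q_n=D(w_n,1),\qquad\cU_n=\set{f\text{ entire}\mid\norm{f-f_n}_{D_n}\le\varepsilon_n}.\]
The sets $\cU_n$ will be decreasing, and every $f\in\cU_n$ will satisfy:
\begin{enumerate}
\item $f(\overline\D)\subseteq\D$ and $f(Q_{k-1})\subseteq\mathring Q_k$ for $1\le k\le n$;
\item $f^k(N)\subseteq\mathring D_n$ for $0\le k<n$;
\item in the bounded case, $|f(z)|>r_{k+1}+1$ whenever $|z|=r_k+1$ and $1\le k<n$.
\end{enumerate}
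In passing from $n$ to $n+1$, we also construct a path $\alpha_n$ starting at $w_0$ such that:
\begin{enumerate}\setcounter{enumi}{3}
\item $f^{n+1}(\alpha_n)\subseteq\mathring Q_{n+1}$ for all $f\in\cU_{n+1}$;
\item some subpath of $\alpha_n$, closed up by a segment $\tau_n\subseteq D(0,12)$ of length at most $2/n$, winds once around every point of $N$;
\item in the bounded case $\alpha_n\subseteq D(0,7)$, and in the unbounded case $\alpha_n$ contains a point of modulus at least $n-1$.
\end{enumerate}

\subsection*{The base case}
Take $r_1=5$ and $w_1=10$.
By Runge's theorem, there is a polynomial $f_1$ close to $0$ on $\overline\D$ and to $w_1$ on $Q_0$. Choose $\varepsilon_1$ small.

\subsection*{The inductive step}
Suppose that $\cU_n$ has been constructed.
We first find an entire function $g$ with $\norm{g-f_n}_{D_n}<\varepsilon_n$, a compact path $\lambda$ starting at $w_0$, and a connected compact set $Z\supseteq D_n$ with connected complement, such that
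\begin{equation}\label{hull}
Z\cap Q_n=\emptyset\qquad\text{and}\qquad g^k(N\cup\lambda)\subseteq Z\quad\text{for }0\le k<n.
\end{equation}
In the bounded case we take $g=f_n$, $\lambda=\set{w_0}$, and $Z=D_n$.

In the unbounded case, let $R$ be the union of $Q_n$ and the radial ray from $w_n$ to infinity.
By Lemma~\ref{weighted}, there is $g$ with $\norm{g-f_n}_{D_n}<\varepsilon_n$ and $g(R)\subseteq\D$.
Then $g^j(R)\subseteq\D$ for all $j\ge1$.
Since $g^n(w_0)\in Q_n$, Lemma~\ref{lift} gives a curve to infinity from $w_0$ that $g^n$ maps into $R$.
Let $\lambda$ be a compact initial piece of it that contains a point of modulus at least $n$.
For $k<n$ the set $g^k(\lambda)$ misses $R$, since otherwise $g^{n-k}(R)$ would meet $R$.
Put
\[Z=\Fill\Bigl(D_n\cup\bigcup_{k<n}g^k(\lambda)\Bigr).\]
This set is connected because $g^k(w_0)\in D_n$ for $k<n$.
It misses $R$ because $R$ is connected and unbounded. So~\eqref{hull} holds.

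\smallskip
\emph{A proper map.}
Let $Z'\supseteq Z$ be a Jordan domain whose closure misses $Q_n$. In the bounded case take $Z'=\set{|z|<r_n+1}$.
By Hilbert's lemniscate theorem~\cite[Theorem 5.5.8]{Ransford}, there is a polynomial $P$ with $|P|<1$ on $Z$ and $|P|>1$ outside $Z'$.
Choose $r$ such that $\overline{Z'}\cup Q_n\cup g(Z)\subseteq\set{|z|<r}$, and put $r_{n+1}=r+2$.
As $m\to\infty$, the powers $P^m$ tend uniformly to $0$ near $Z$ and to $\infty$ on $\partial Z'$.
So for large $m$, the function $h=g+P^m$ satisfies $\norm{h-f_n}_{D_n}<\varepsilon_n$ and
\[|h|>r+3\text{ on }\partial Z',\qquad h^k(N\cup\lambda)\subseteq Z'\text{ for }k<n,\qquad|h^n|<r\text{ on }N\cup\lambda.\]

Choose $\rho\in(r,r+1)$ such that the circle $|\zeta|=\rho$ contains no critical value of $h^n$.
Let $\Delta$ be the component of $\set{|h^n|<\rho}$ that contains $N\cup\lambda$. We claim that
\begin{equation}\label{inside}
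h^k(\overline\Delta)\subseteq Z'\qquad\text{for }0\le k<n.
\end{equation}
This follows by downward induction on $k$.
Indeed, $h^k(\overline\Delta)$ is connected and meets $Z'$, and it misses $\partial Z'$ because $h$ maps it into $D(0,\rho)$.

Thus $\Delta$ is bounded and $h^n\colon\Delta\to\set{|\zeta|<\rho}$ is proper, say of degree $d$.
By the maximum principle, $\partial\Delta$ is a single analytic Jordan curve, and it covers the circle $|\zeta|=\rho$ exactly $d$ times.
Since $h^n(w_0)\in Q_n$ lies outside $Z'$, the case $k=n-1$ of~\eqref{inside} shows that $h(w_0)\notin\Delta$.
As $w_0\in\Delta$ and $h(w_0)\in Q_1$, there is a point $x\in\partial\Delta\cap D(0,11)$.

In the unbounded case, $\partial\Delta$ contains a point of modulus at least $n$, because $\lambda\subseteq\Delta$.
In the bounded case, the same downward induction, now using (3) and $h^k(0)\in\D$, gives $h^k(\overline\Delta)\subseteq D(0,r_{k+1}+1)$ for all $k<n$. In particular, $\overline\Delta\subseteq D(0,6)$.

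\smallskip
\emph{The spiral.}
Choose a simple arc $\sigma_0$ from $h^n(w_0)\in\mathring Q_n$ to a point $\zeta_0$ with $|\zeta_0|=\rho$.
We require that it meets $Q_n$ in an initial segment, avoids $\overline{Z'}$, and lies in $\set{|\zeta|<\rho}$ apart from $\zeta_0$.
For small $\kappa>0$, continue it by
\[\sigma_1(t)=(1+\kappa t)\,\zeta_0\,e^{4\pi i dt},\qquad0\le t\le1.\]
The result is a simple arc $\sigma\subseteq\mathring D_{n+1}$.
By properness, $\sigma_0$ lifts under $h^n$ to a path in $\overline\Delta$ from $w_0$ to a point of $\partial\Delta$.
For small $\kappa$, we can continue this path by a lift of $\sigma_1$, and we call the whole path $\alpha_n$.

As $\kappa\to0$, the lift of $\sigma_1$ converges uniformly to a parametrization of $\partial\Delta$ that runs around it twice.
Such a parametrization contains a full turn from $x$ to $x$, and $N$ is a compact subset of $\Delta$.
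So (5) and (6) hold for small $\kappa$.
By~\eqref{inside}, we may also assume that $h^k(\alpha_n)\subseteq Z'$ for $k<n$.

\smallskip
\emph{The next polynomial.}
The compact sets $\overline{Z'}$ and $Q_n\cup\sigma$ are disjoint, and neither separates the plane.
So $Q_n\cup\sigma$ has a compact neighbourhood $Q'$, disjoint from $\overline{Z'}$, such that $\C\setminus(\overline{Z'}\cup Q')$ is connected.
Choose $w_{n+1}$ of sufficiently large modulus.
By Runge's theorem, there is a polynomial $f_{n+1}$ that approximates $h$ on $\overline{Z'}$ and the constant $w_{n+1}$ on $Q'$.

If the approximation is close enough, then $\norm{f_{n+1}-f_n}_{D_n}<\varepsilon_n$.
Moreover, the orbits of $N\cup\alpha_n$ under $f_{n+1}$ and under $h$ stay close up to time $n$, so that $f_{n+1}^n(\alpha_n)\subseteq\mathring Q'$.
Hence $f_{n+1}$ satisfies (1) to (3) for $n+1$, as well as the inclusion in (4).
These conditions are stable under small uniform perturbations on $D_{n+1}$.
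We choose $\varepsilon_{n+1}$ so small that they hold throughout $\cU_{n+1}$ and that $\cU_{n+1}\subseteq\cU_n$.

\subsection*{Verification}
The polynomials $f_n$ converge locally uniformly to a function $f\in\bigcap_n\cU_n$.
By (1), $\overline\D$ lies in an attracting basin, and $f(Q_n)\subseteq\mathring Q_{n+1}$ for all $n$.
So $|f'(w_n)|\le1$ while $|f(w_n)/w_n|\to\infty$, and $f$ is transcendental.
The iterates tend to infinity uniformly on each $Q_n$.
By (4), the Fatou component $\Omega$ that contains $\mathring Q_0$ also contains every path $\alpha_n$.

Multiply connected Fatou components are wandering~\cite{Baker84}.
By~\cite[Theorem 1.2]{BRS}, if $O$ is an open subset of such a component and $z\in O$, then there is $a>0$ such that $f^n(O)$ contains the annulus $\set{|f^n(z)|^{1-a}<|\zeta|<|f^n(z)|^{1+a}}$ for all large $n$.
Since $f^n(Q_0)\subseteq Q_n$, the domain $\Omega$ must be simply connected.

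Suppose that $f^k(\Omega)$ lies in a Fatou component $V$ of period $p$.
Then $V$ is simply connected and $0\notin V$, so by Koebe's theorem its hyperbolic density at $z$ is at least $1/(2|z|)$.
The hyperbolic distances between consecutive points of the sequence $(f^{k+jp}(w_0))_{j\ge0}$ do not increase.
Hence the ratios of their moduli are bounded, which contradicts $|w_n|\ge n|w_{n-1}|$.
So $\Omega$ is an escaping wandering domain.

Let $C$ be the closure of $\bigcup_n\alpha_n$, so that $C\subseteq\overline\Omega$.
We claim that every curve to infinity $\gamma$ starting in $N$ meets $C$.
By (5), it meets $\alpha_n$ or $\tau_n$ for each $n$.
If it misses all the paths $\alpha_n$, then it contains points of $D(0,12)$ within distance $2/n$ of $C$ for every $n$.
As $\gamma$ is a closed set, the claim follows.
Hence $N\cap\Ext(\overline\Omega)=\emptyset$.
But $\mathring N$ contains $w_0\in\Omega$ and $0\notin\Omega$, so it contains a point of $\partial\Omega$.
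Thus $\Omega$ is not exposed.

In the unbounded case, $\Omega$ is unbounded by (6).
In the bounded case $C$ is compact, and the claim together with Lemma~\ref{lift} gives $f^n(N)\subseteq\Fill(f^n(C))$ for all $n$.
Since $\mathring N$ meets $J(f)$, the set $f^n(N)$ meets $\Omega$ for some $n\ge1$.
The domain $\Omega$ is disjoint from $f^n(C)\subseteq\overline{f^n(\Omega)}$, so it lies in $\Fill(f^n(C))$ and is bounded.
\end{proof}

\end{document}
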